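\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathabx}

\newcommand\HM{\widecheck{\mathit{HM}}_\bullet}
\newcommand\HMt{\widetilde{\mathit{HM}}_\bullet}
\newcommand\Kh{\widetilde{\mathit{Kh}}}
\newcommand\F{\mathbb{F}_2}
\newcommand\R{\mathbb{R}}
\newcommand\CPb{\overline{\mathbb{CP}}{}^2}
\newcommand\cC{\check{C}}
\newcommand\cD{\check{D}}
\newcommand\cH{\check{H}}
\newcommand\cm{\check{m}}
\newcommand\cd{\check{\partial}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Reflections and the link surgery spectral sequence]
{Reflections and the Link Surgery Spectral Sequence\\ in Monopole Floer Homology}
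\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bloom's link surgery spectral sequence in monopole
Floer homology, with its gradings and invariance, and of the spectral sequence
from reduced Khovanov homology to the Floer homology of the branched double
cover. The reflection in a $(-1)$-sphere turns two consecutive maps of the
surgery exact triangle into a square of cobordisms, and a blow-up turns the
$U_\dagger$ map into one more edge. As a result, one construction for
hypercubes of two-ended cobordisms yields the differential, the convergence,
and the invariance.
\end{abstract}

\maketitle

\section{Introduction}

Monopole Floer homology assigns to a closed 3-manifold the homology of a complex
built from solutions to the Seiberg-Witten equations \cite{km}. The groups of
three Dehn fillings of a knot complement are related by the surgery exact
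triangle of Kronheimer, Mrowka, Ozsv\'ath, and Szab\'o \cite{kmos}. Following
work of Ozsv\'ath and Szab\'o in Heegaard Floer theory \cite{os}, Bloom
\cite{bloom} extended the triangle to a spectral sequence for links, and used it
to relate Khovanov homology to branched double covers.

Our purpose is to simplify the proofs of these two results. The main difficulty
is convergence. The triangle rests on a null-homotopy for the composite of two
consecutive maps, defined by stretching along a 3-sphere, and this
null-homotopy must be made compatible with the handles of all the other
components. Bloom uses families of metrics parameterized by graph associahedra.
They degenerate along surgered manifolds and auxiliary spheres at once, so one
has to glue solutions, in families of every dimension, on manifolds with many
ends. He then adds a further end for the $U_\dagger$ map and repeats the
construction. The instanton versions \cite{km2, scaduto}, their
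$\infty$-categorical treatment by Ye \cite{ye}, and the integral lift by Qiu and
Ye \cite{qy} likewise carry the proof of the triangle along with the hypercube.

We obtain the compatible null-homotopy from a hypercube of one higher dimension,
by counting half of the spin$^c$ structures. No auxiliary hypersurface appears
in any hypercube, and we never need to know how two hypersurfaces intersect.

\subsection{Statement of results}
Coefficients are in $\F$, and we follow the notation of \cite{km}. Let $Y$ be a
closed, connected, oriented 3-manifold and let $L \subset Y$ be a framed link
with $l$ components. A component with framing $\lambda$ and meridian $\mu$ has
three slopes $\gamma_0 = \lambda$, $\gamma_1 = \lambda + \mu$, and
$\gamma_2 = \mu$, which can be oriented so that
$\gamma_0\cdot\gamma_1 = \gamma_1\cdot\gamma_2 = \gamma_2\cdot\gamma_0 = -1$.
For $I = (m_1,\dots,m_l) \in \{0,1,2\}^l$, let $Y_I$ be the filling with slope
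$\gamma_{m_i}$ on the $i$th component, and let $w(I) = \sum m_i$. Thus
$Y = Y_{\mathbf 2}$, where $\mathbf 2 = (2,\dots,2)$. For $I < J$ in the product
order, let $W_{IJ}: Y_I \to Y_J$ be the usual cobordism, made of $w(J) - w(I)$
handles of index 2.

\begin{theorem}[Bloom]
\label{thm:main}
The space $X = \bigoplus_{I \in \{0,1\}^l} \cC(Y_I)$ carries a differential,
filtered by $w$, whose spectral sequence has
$$E^1 = \bigoplus_{I \in \{0,1\}^l} \HM(Y_I), \qquad
d^1 = \sum_{\substack{I < J \\ w(J) - w(I) = 1}} \HM(W_{IJ}),$$
and converges to $\HM(Y)$, with $E^{l+1} = E^\infty$. The pages have an integer
grading $\check t$, given by $w$, and an absolute mod 2 grading $\check\delta$.
The differential $d^k$ has bidegree $(k,1)$, and on $E^\infty$ the grading
$\check\delta$ is the canonical mod 2 grading of $\HM(Y)$. For $k \geq 1$, the
bigraded space $E^k$ depends only on the framed link $L \subset Y$.
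\end{theorem}

Let $\HMt(Y)$ be the homology of the mapping cone of
$U_\dagger : \cC(Y) \to \cC(Y)$. For a link $L \subset S^3$, write $\Kh(L)$ for
its reduced Khovanov homology and $\Sigma(L)$ for its branched double cover.

\begin{theorem}[Bloom]
\label{thm:kh}
A diagram of $L \subset S^3$ with $l$ crossings determines a spectral sequence
with $E^2 \cong \Kh(L)$ which converges to $\HMt(-\Sigma(L))$, with
$E^{l+1} = E^\infty$. It is bigraded as in Theorem \ref{thm:main}.
\end{theorem}

These are Theorems 1.1 through 1.3 of \cite{bloom}. We do not revisit the
further results there on mutation and on the link signature.

\subsection{Philosophy and sources}
For a knot, $W_{02}$ contains a sphere $E$ of square $-1$. There is a
diffeomorphism $\rho$, supported near $E$, which reverses $E$. The hypersurfaces
$Y_1$ and $\rho(Y_1)$ give two factorizations of $W_{02}$, hence two homotopic
chain maps $gf$ and $g'f'$. Split each map according to the sign of the odd
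integer $\langle c_1, E\rangle$. Since $\rho$ exchanges the signs,
$$gf = (gf)^+ + (gf)^- = (gf)^+ + (g'f')^+.$$
So the positive part of the homotopy across the square is a null-homotopy of
$gf$. Its compatibility with the other handles is automatic, because the product
of a square and a hypercube is a hypercube.

We take as given the analysis of \cite{km}, the exact triangle for a knot in its
chain-level form, and, for Theorem \ref{thm:kh}, the blow-up formula and the
groups of $\#^k(S^1 \times S^2)$. No result of \cite{bloom} is used. Outside of
these inputs we stretch along a 3-sphere once, for a single knot, to compare our
null-homotopy with that of \cite{kmos}. That step is a dimension count and
involves no gluing along the sphere.

Several ingredients are borrowed. The diffeomorphism $\rho$ is used in
\cite[\S5]{kmos} to show that $gf$ vanishes on homology, and reflections entered
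one-parameter gauge theory in Ruberman's work \cite{ruberman}. Our cubes of
metrics are the cells of Bloom's permutohedra; they are indexed by chains of
cobordisms as in \cite{ye}. The induction on components and the identification
of $E^2$ follow \cite{os}, and the use of an extra product direction for
invariance follows \cite{bloom}. The new steps are the reflected square and the
treatment of $U_\dagger$ as a handle.

\section{Hypercubes and reflections}
\label{sec:top}

This section is purely topological. Let $Q$ be a poset isomorphic to
$\{0,1\}^n$. A \emph{hypercube of hypersurfaces} in an oriented 4-manifold $W$
consists of closed, connected hypersurfaces $Y_I$ for $I \in Q$ and connected
cobordisms $W_{IJ} \subset W$ from $Y_I$ to $Y_J$ for $I < J$, such that $Y_K$
cuts $W_{IJ}$ into $W_{IK}$ and $W_{KJ}$ whenever $I < K < J$. Each $Y_I$ comes
with a product neighborhood, and those of comparable vertices are disjoint.
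Nothing is required of incomparable vertices.

Let $M$ be the exterior of $L$. For each component, let $V_i$ be the trace of
the two handle additions which change the filling solid torus from $\gamma_0$ to
$\gamma_1$ to $\gamma_2$. We extend it by products, so that its boundary is
$\R \times \partial_i M$, and set
$$W = (\R \times M) \cup V_1 \cup \dots \cup V_l.$$
The coordinate $t$ on $\R$ extends to a Morse function $h$ on $W$ with two
critical points in each $V_i$, at heights $1/2$ and $3/2$. Extend $\partial_t$
to a vector field $v$ with $dh(v) = 1$ wherever $h$ is within $1/4$ of an
integer. Let $\chi_i : W \to [0,1]$ equal 1 near $V_i$, vanish on the other
$V_j$, and be given on $\R \times M$ by a cutoff function on a collar of
$\partial_i M$. We fix these local models once and for all, invariant under the
involution which reverses both $\lambda$ and $\mu$.

Put $\epsilon = 1/(8l+12)$, and for $I < J$ in $\{0,1,2\}^l$ define
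\begin{equation}
\label{eqn:graph}
u_I = \epsilon\, w(I) + \sum_i m_i \chi_i, \qquad
Y_I = \{h = u_I\}, \qquad W_{IJ} = \{u_I \leq h \leq u_J\}.
\end{equation}
Over $M$ the set $Y_I$ is a graph, and in $V_i$ it is a level near height $m_i$.
So these are the manifolds and cobordisms of the introduction. The flow of $v$
preserves $u_I$ and makes $\{|h - u_I| \leq \epsilon/3\}$ a product neighborhood
of $Y_I$. Since $u_J - u_I \geq \epsilon$ for $I < J$, every hypercube in the
lattice gives a hypercube of hypersurfaces.

In $V_i$, the cocore of the first handle and the core of the second form a
sphere $E$ of square $-1$ \cite[\S5]{kmos}. Orient it, and choose a tubular
neighborhood $Z \subset V_i \cap \{1/4 < h < 7/4\}$. Then $Z$ is the complement
of a ball in $\CPb$, and $S = \partial Z$ is a 3-sphere.

\begin{lemma}
\label{lem:rho}
There is a diffeomorphism $\rho$ of $Z$, equal to the identity near $S$, with
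$\rho_*[E] = -[E]$. There is also a path of metrics $g_s$ on $Z$,
$0 \leq s \leq 1$, with positive scalar curvature and equal to a fixed round
cylinder near $S$, such that $g_1 = \rho_* g_0$.
\end{lemma}

\begin{proof}
Center the ball at $[1:0:0]$ and let $E$ be the line at infinity. Complex
conjugation $c$ reverses $E$. On $S \subset \mathbb{C}^2$ it equals $R_\pi$,
where $R_\theta$ rotates the plane $i\R^2$ through the angle $\theta$. The
Gromov-Lawson construction \cite{gl}, applied to the Fubini-Study metric, gives
a $c$-invariant metric $g_0$ of positive scalar curvature which ends in a round
cylinder $[0,2] \times S$. Choose $\theta(t)$ equal to 0 near $t = 0$ and to
$\pi$ for $t \geq 1$. Let $\phi_s(t,x) = (t, R_{s\theta(t)}x)$ on the cylinder,
extended by the identity. Now take $\rho = \phi_1 \circ c$ and
$g_s = (\phi_s)_* g_0$.
\end{proof}

We extend $\rho$ to $W$ by the identity.

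\section{The hypercube complex: construction}
\label{sec:cube}

Fix any hypercube of hypersurfaces. By \emph{data} on $Y_I$ we mean a metric and
an admissible perturbation $\mathfrak q_I$. Data on $W_{IJ}$ consist of a metric
and a perturbation which agree with these near the ends. As in
\cite[\S\S24.1, 26.1]{km}, the perturbation is a sum of terms
$\beta(t)\hat{\mathfrak p}$ supported on metric cylinders.

A \emph{flag} of length $k \geq 0$ is a chain $\sigma = (I_0 < \dots < I_k)$. A
\emph{system} assigns data to each $Y_I$, and to each flag of length $k \geq 1$
a smooth family $G_\sigma$ of data on $W_{I_0I_k}$, parameterized by
$(T_1,\dots,T_{k-1}) \in [0,\infty]^{k-1}$, subject to three conditions.
\begin{enumerate}
\item[(i)] On the face $T_j = 0$, the family is that of the flag with $I_j$
deleted.
\item[(ii)] For $T_j \geq 1$, the metric is obtained by joining the metrics of
$(I_0 < \dots < I_j)$ and $(I_j < \dots < I_k)$ with a neck
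$[0,T_j] \times Y_{I_j}$. At $T_j = \infty$ the neck is broken, and the family,
with its perturbations, is the product of these two families.
\item[(iii)] The perturbation is supported on the two end collars and on the
cylinders around those $Y_{I_j}$ with $T_j > 1$. On a neck with $T_j \geq 2$ it
is given by $\mathfrak q_{I_j}$.
\end{enumerate}
We use the product neighborhoods to regard a metric with finite necks as a
metric on $W_{I_0I_k}$ itself.

For critical points $\fa$, $\fb$ and a relative homotopy class $z$, let
$M_z(\fa,\sigma,\fb)$ be the moduli space parameterized by the open cube. When
$k = 0$, let it be the space of unparameterized trajectories. In either case its
formal dimension is $\gr_z(\fa,\fb) + k - 1$. The system is \emph{regular} if
all these spaces and their reducible loci are regular in the sense of
\cite[\S24.4]{km}. The formal dimension is then the actual dimension, unless
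$\fa$ is boundary-stable and $\fb$ is boundary-unstable. In that
\emph{boundary-obstructed} case, the actual dimension is larger by one.

\begin{lemma}
\label{lem:extend}
A regular system defined on a set of flags which is closed under taking subflags
extends to a regular system on all flags.
\end{lemma}

\begin{proof}
Add the missing flags in order of length, choosing any data for length zero. For
a longer flag, (i) and (ii) prescribe the metric on the faces $T_j = 0$ and the
regions $T_j \geq 1$, and the perturbation on the boundary of the cube. The
prescriptions agree on overlaps because the proper subflags satisfy (i) and
(ii). Metrics form a convex set, as do the perturbations allowed by (iii), so
both extend over the cube by a partition of unity. Finally, add terms
$\kappa(T)\beta(t)\hat{\mathfrak p}$ on the end collars, where $\kappa$ is
positive on the open cube and decays rapidly at its boundary. The transversality
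argument of \cite[Propositions 24.4.7 and 24.4.10]{km} gives regularity for
generic $\mathfrak p$.
\end{proof}

We use two facts from the analysis in \cite{km}. The \emph{compactness theorem}
\cite[\S\S24.6, 26.1]{km} says that $M_z(\fa,\sigma,\fb)$ is compactified by
broken solutions. Such a solution has $r \geq 1$ components, belonging to flags
$\sigma_1,\dots,\sigma_r$ which may have length zero. Each component starts at
the vertex and critical point where the previous one ends. Together the flags
make up $\sigma$ with $e \geq 0$ internal vertices deleted, namely those with
$T_j = 0$. The index is additive, so if $c$ components are boundary-obstructed
and the moduli space has formal dimension $d$, then the stratum has dimension
$$d - e - (r-1) + c.$$
Suppose that $\fa$ is not boundary-stable and $\fb$ is not boundary-unstable, as
is necessary for irreducible solutions to exist. An obstructed component is then
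neither first nor last, and no two are adjacent, so $2c \leq r - 1$. Hence the
moduli space is finite if $d = 0$. If $d = 1$, the added strata have
\begin{equation}
\label{eqn:ends}
(e,r,c) = (1,1,0), \quad (0,2,0), \quad \text{or} \quad (0,3,1).
\end{equation}
The \emph{gluing theorem} says that the points of these strata, together with
the reducible points of the moduli space itself, are even in number
\cite[Corollary 21.3.2, Theorem 24.7.2, Proposition 26.1.6]{km}. Its proof is
local to the necks, and is the same whether a break occurs at an end or at an
internal hypersurface; compare \cite[Lemma 4.15 and \S5]{kmos}. Both facts hold
for the reducible loci as well, with the reducible index and with $c = 0$. Sums
over $z$ converge in the completions of \cite[\S25]{km}, which we use without
comment.

Call a flag a \emph{path} if each vertex immediately follows the one before.
Flags of length zero are paths. Let $C^o$, $C^s$, and $C^u$ be generated by the
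irreducible, boundary-stable, and boundary-unstable critical points of
\emph{all} the $Y_I$. Counting isolated irreducible solutions over \emph{all}
paths defines operators $D^o_o$, $D^o_s$, $D^u_o$, $D^u_s$, where the upper
index is the source. Counting isolated points of the reducible loci defines an
operator $\bar D$ on $C^s \oplus C^u$, with blocks $\bar D^s_s$, $\bar D^s_u$,
$\bar D^u_s$, $\bar D^u_u$. On $C^o \oplus C^s = \bigoplus_I \cC(Y_I)$, set
\begin{equation}
\label{eqn:D}
\cD = \begin{bmatrix} D^o_o & D^u_o \bar D^s_u \\
D^o_s & \bar D^s_s + D^u_s \bar D^s_u \end{bmatrix},
\end{equation}
and write $\cD^I_J : \cC(Y_I) \to \cC(Y_J)$ for its components. Then $\cD^I_I$
is the Floer differential $\cd$, and along an edge $\cD^I_J$ is the chain map
which defines $\HM(W_{IJ})$.

Any product of these operators counts broken solutions. Each broken solution
from $Y_I$ to $Y_J$ has a relative homotopy class, and so determines a spin$^c$
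structure on $W_{IJ}$. For a set $\mathcal S$ of spin$^c$ structures, a
superscript $\mathcal S$ will mean that only those in $\mathcal S$ are counted.

\begin{proposition}
\label{prop:cube}
We have $\cD^2 = 0$. Moreover, for $I < J$ and any set $\mathcal S$ of spin$^c$
structures on $W_{IJ}$,
\begin{equation}
\label{eqn:spinc}
\sum_{I \leq K \leq J} \bigl(\cD^K_J \cD^I_K\bigr)^{\mathcal S} = 0.
\end{equation}
\end{proposition}

\begin{proof}
Add up the boundary points of the 1-dimensional moduli spaces over all paths. A
path with one internal vertex deleted can be completed to a path in exactly two
ways, so the points of the first type in \eqref{eqn:ends} cancel. What remains
says that $\bar D^2 = 0$ and that the following operators vanish:
\begin{align*}
A^o_o &= D^o_o D^o_o + D^u_o \bar D^s_u D^o_s, \\
A^o_s &= D^o_s D^o_o + \bar D^s_s D^o_s + D^u_s \bar D^s_u D^o_s, \\
A^u_o &= D^o_o D^u_o + D^u_o \bar D^u_u + D^u_o \bar D^s_u D^u_s, \\
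A^u_s &= \bar D^u_s + D^o_s D^u_o + \bar D^s_s D^u_s + D^u_s \bar D^u_u
 + D^u_s \bar D^s_u D^u_s.
\end{align*}
These are the same relations as for a single 3-manifold \cite[\S22.1]{km}. As
there,
$$\cD^2 = \begin{bmatrix}
A^o_o & A^u_o \bar D^s_u + D^u_o (\bar D^2)^s_u \\
A^o_s & A^u_s \bar D^s_u + D^u_s (\bar D^2)^s_u + (\bar D^2)^s_s
\end{bmatrix} = 0.$$
The relations hold for each homotopy class separately, and the last step only
adds and concatenates. This gives \eqref{eqn:spinc}.
\end{proof}

\begin{remark}
The cubes of the paths from $I$ to $J$, glued along the faces $T_j = 0$, form a
permutohedron. So \eqref{eqn:D} is the differential of \cite{bloom}, with more
freedom in the choice of metrics.
\end{remark}

\subsection{Grading}
For $0 \leq j \leq l$, let $X_j$ be the complex of the hypercube
$\{2\}^j \times \{0,1\}^{l-j}$ in \eqref{eqn:graph}, filtered by $w$. Thus
$X_0 = X$ and $X_l = \cC(Y)$.

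Let $\gr^{(2)}$ be the canonical mod 2 grading. A cobordism $W'$ has a
characteristic number $\iota(W')$, which is additive under composition and
vanishes for a product or a blown-up product. A count over an $n$-parameter
family on $W'$ shifts $\gr^{(2)}$ by $\iota(W') + n$, and by one more in the
boundary-obstructed case \cite[\S\S22.4, 25.4]{km}. Hence, in any hypercube,
\begin{equation}
\label{eqn:shift}
\cD^I_J \text{ shifts } \gr^{(2)} \text{ by } \iota(W_{IJ}) + w(J) - w(I) - 1.
\end{equation}
On the summand $\cC(Y_I)$ of $X_j$, define
\begin{equation}
\label{eqn:delta}
\check\delta = \gr^{(2)} + \iota(W_{I\mathbf 2}) + w(I) + (l - j) \pmod 2.
\end{equation}
By \eqref{eqn:shift} the differential is odd, and on $X_l$ we have
$\check\delta = \gr^{(2)}$.

\subsection{Invariance}

\begin{proposition}
\label{prop:inv}
The complexes $X_j$ defined by two regular systems are related by a filtered,
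$\check\delta$-preserving chain map which is an isomorphism on $E^1$, and hence
on all later pages and on homology.
\end{proposition}

\begin{proof}
Add a coordinate $m \in \{0,1\}$ in \eqref{eqn:graph}, with cutoff function
$\chi = 0$. The flow of $v$ for time $\epsilon$ identifies the face $m = 0$ with
the face $m = 1$. Place one system on each face and extend by Lemma
\ref{lem:extend}. By Proposition \ref{prop:cube}, the part of $\cD$ which runs
between the faces is a filtered chain map. It preserves $\check\delta$ by
\eqref{eqn:shift}. On $E^1$ it is the sum of the maps induced by the product
cobordisms from $Y_{(I,0)}$ to $Y_{(I,1)}$, which are isomorphisms.
\end{proof}

\section{The exact triangle as a square}
\label{sec:square}

In this section $l = 1$. We first recall the result of \cite{kmos} in the form
that we need. For a regular family $P$ of data on a cobordism, the counts of
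isolated solutions assemble into a map
$$\cm(P) = \begin{bmatrix}
m^o_o & m^u_o \bar\partial^s_u + \partial^u_o \bar m^s_u \\
m^o_s & \bar m^s_s + m^u_s \bar\partial^s_u + \partial^u_s \bar m^s_u
\end{bmatrix}.$$
If $P$ is compact and no metric in it is broken, then counting the ends of
1-dimensional moduli spaces gives
\begin{equation}
\label{eqn:stokes}
\cd\, \cm(P) + \cm(P)\, \cd = \cm(\partial P)
\end{equation}
in each spin$^c$ structure \cite[\S4]{kmos}.

Give $Z$ the metric $g_0$, and use small regular perturbations on $Z$ and $S$.
The critical points on $S$ form one tower of reducibles $\fc_i$,
$i \in \mathbb{Z}$, with $\fc_i$ boundary-stable exactly when $i \geq 0$. Let
$M_k(Z,\fc_i)$ be the moduli space with $\langle c_1, E\rangle = 2k+1$. By
\cite[Lemma 5.3]{kmos}:
\begin{enumerate}
\item[(Z)] $M_k(Z,\fc_i)$ is empty for $i \geq 0$. For $i < 0$ it consists of
reducibles and has the even formal dimension $-k(k+1) - 2i - 2$. It is one point
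when this number is zero.
\end{enumerate}

Choose a regular system on the flags in $0 < 1 < 2$, such that the metric of
$G_{02}$ is a product near $S$ and equals $g_0$ on $Z$. Let $\alpha$ be a
regular path of data which starts at $G_{02}$ and stretches along $S$ until the
neck breaks, ending with the above data on $Z$. Together, $\alpha$ and $G_{012}$
form an interval which is broken along $S$ at one end and along $Y_1$ at the
other. Its homotopy is
$$\cH = \cm(\alpha) + \cm(G_{012}) + N, \qquad
N = \begin{bmatrix} 0 & m^u_o(G_{12})\, \bar m^s_u(G_{01}) \\
0 & m^u_s(G_{12})\, \bar m^s_u(G_{01}) \end{bmatrix}.$$
Write $f = \cm(G_{01})$ and $g = \cm(G_{12})$.

\begin{theorem}[Kronheimer-Mrowka-Ozsv\'ath-Szab\'o]
\label{thm:kmos}
We have $\cd\cH + \cH\cd = gf$, and $(\cH, g) : \Cone(f) \to \cC(Y_2)$ is a
quasi-isomorphism.
\end{theorem}

This is the content of \cite[Propositions 5.2, 5.5, and 5.6]{kmos}, combined
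with the algebraic lemma \cite[Lemma 4.2]{os}. The families in \cite{kmos} are
produced by stretching one initial metric. The argument uses only the way they
break at their boundaries, and uses the data on $Z$ only through (Z), so it
applies to the choices above.

Now set $Y_{1'} = \rho(Y_1)$, $W_{01'} = \rho(W_{01})$, and
$W_{1'2} = \rho(W_{12})$. This gives a hypercube of hypersurfaces indexed by the
square
$$\Diamond = \{0, 1, 1', 2\}, \qquad 0 < 1 < 2, \quad 0 < 1' < 2.$$
Use $\rho$ to transport the data on $Y_1$, $W_{01}$, and $W_{12}$ to the primed
manifolds. A superscript $\pm$ will select the spin$^c$ structures with
$\pm\langle c_1, E\rangle > 0$. Since $\langle c_1, E \rangle$ is odd, these two
sets exhaust all spin$^c$ structures, and $\rho$ exchanges them.

\begin{proposition}
\label{prop:square}
These data extend to a regular system on $\Diamond$ for which
$\bigl((\cD^0_2)^+, g\bigr) : \Cone(f) \to \cC(Y_2)$ is a quasi-isomorphism.
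\end{proposition}

\begin{proof}
Only $G_{01'2}$ remains to be chosen. Let $\eta$ be a regular path from $G_{02}$
to $\rho G_{02}$ whose metric is $g_s$ on $Z$ and is constant elsewhere. Let
$G_{01'2}$ be $\eta$ followed by $\rho G_{012}$, smoothly reparameterized on
$[0,1]$. Expanding \eqref{eqn:D} gives
$$\cD^0_2 = \cm(G_{012}) + N + \cm(\eta) + \cm(\rho G_{012}) + N',$$
where $N'$ is the analogue of $N$ for $Y_{1'}$. Transport by $\rho$ shows that
$(N')^+ = N^-$ and that $\cm(\rho P)^+ = \cm(P)^-$ for any family $P$. Therefore
\begin{equation}
\label{eqn:sides}
(\cD^0_2)^+ + \cH = \cm(\alpha)^+ + \cm(\eta)^+ + \cm(\rho\alpha)^+.
\end{equation}

The three paths on the right are three sides of a family $P$ over
$[0,\infty] \times [0,1]$. The metric at $(T,s)$ has a neck of length $T$ along
$S$ and equals $g_s$ on $Z$. On the fourth side, $T = \infty$, keep the data on
$B = W_{02} - \operatorname{int} Z$ constant, and use a small generic path of
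perturbations on $Z$. Extend the perturbations generically over the interior, as
in Lemma \ref{lem:extend}.

We claim that no moduli space of dimension at most 1 which enters
\eqref{eqn:stokes} for $P$ has a limit point over the fourth side. Such a limit
includes a solution in some $M_k(Z,\fc_i)$, for some value of $s$. If
$i \geq 0$, this space has formal dimension $-k(k+1) - 2i - 1$. It is then empty
for all $s$: by regularity of the path when the dimension is less than $-1$, and
by positive scalar curvature in the two remaining cases, $i = 0$ and
$k \in \{0,-1\}$. So $i < 0$. By (Z) the index on $Z$ is even, and by regularity
it is at least $-1$. Hence it is at least 0.

Any trajectories on $\R \times S$ have positive index and lower $i$. So the
component on $B$ has a boundary-unstable limit at its incoming end $S$, and this
end causes no boundary obstruction. The data on $B$ are fixed and regular. Thus
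the index on $B$ is at least 0, unless that component runs from a
boundary-stable point of $Y_0$ to a boundary-unstable point of $Y_2$, when it is
at least $-1$. In a limit of irreducibles, the latter case forces an
unobstructed trajectory on $Y_0$, of index at least 1. All other trajectories
have non-negative index, so the total index is at least 0. For the reducible
loci the same holds with the reducible index, and there is no exceptional case.
As $P$ has two parameters, the moduli space has dimension at least 2. This
proves the claim.

Thus \eqref{eqn:stokes} holds for $P$ with no term from the fourth side, and
\eqref{eqn:sides} equals $\cd K + K \cd$ for $K = \cm(P)^+$. Then $(K,0)$ is a
homotopy from $((\cD^0_2)^+, g)$ to the quasi-isomorphism of Theorem
\ref{thm:kmos}.
\end{proof}

\section{The hypercube complex: convergence}
\label{sec:conv}

\begin{proposition}
\label{prop:fold}
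For $1 \leq j \leq l$, there is a $\check\delta$-preserving quasi-isomorphism
$X_{j-1} \to X_j$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:inv}, we may use any regular systems. Suppress the
first $j-1$ coordinates, which all equal 2, and write a vertex as $(m,I)$ with
$m \in \{0,1,2\}$ and $I \in Q = \{0,1\}^{l-j}$. Let $\rho$ be the reflection in
the sphere $E \subset V_j$. Its support is disjoint from the cobordisms within
$\{0\} \times Q$ and within $\{2\} \times Q$, and lies inside every cobordism
from the former face to the latter. Define $Y_{(1',I)} = \rho(Y_{(1,I)})$, and
likewise for the cobordisms which begin or end there. Every flag in
$\Diamond \times Q$ lies in $\{0,1,2\} \times Q$ or in its image
$\{0,1',2\} \times Q$. So we obtain a hypercube of hypersurfaces indexed by
$\Diamond \times Q$.

On each square $\Diamond \times \{I\}$, take the system of Proposition
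\ref{prop:square}. Extend over the flags in $\{0,1\} \times Q$ and in
$\{1,2\} \times Q$ by Lemma \ref{lem:extend}. Transport the result by $\rho$ to
$\{0,1'\} \times Q$ and $\{1',2\} \times Q$. This agrees with the choices
already made, since $\rho$ is the identity on the faces $\{0\} \times Q$ and
$\{2\} \times Q$. Then extend to all flags.

Let $(A_m, \cD_m)$ be the complex of the face $\{m\} \times Q$. The remaining
blocks of $\cD$ are maps
$$A_0 \xrightarrow{f} A_1 \xrightarrow{g} A_2, \qquad
A_0 \xrightarrow{f'} A_{1'} \xrightarrow{g'} A_2, \qquad
A_0 \xrightarrow{H} A_2.$$
The first four are chain maps, and $X_{j-1} = \Cone(f)$ while $X_j = A_2$.
Equation \eqref{eqn:spinc}, applied to the spin$^c$ structures with
$\langle c_1, E \rangle > 0$, reads
$$\cD_2 H^+ + H^+ \cD_0 = (gf)^+ + (g'f')^+.$$
The map $\rho$ is a bijection from the broken solutions counted by $gf$ to those
counted by $g'f'$. It fixes their endpoints and negates $\langle c_1, E\rangle$.
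Hence $(g'f')^+ = (gf)^-$, the right side is $gf$, and
$$\Phi = (H^+, g) : X_{j-1} \to X_j$$
is a chain map.

Filter both complexes by the weight on $Q$. The associated graded map is the
direct sum, over $I \in Q$, of the quasi-isomorphisms of Proposition
\ref{prop:square}. The filtration is finite, so $\Phi$ is a quasi-isomorphism.
By \eqref{eqn:shift}, it changes the sum of the first three terms of
\eqref{eqn:delta} by one. The last term also changes by one, so $\Phi$ preserves
$\check\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The filtered complex $X = X_0$ has the stated $E^1$ and $d^1$, by the
description of $\cD^I_J$ after \eqref{eqn:D}. The differential $d^k$ raises $w$
by $k$, so it vanishes for $k > l$, and it is odd for $\check\delta$.
Proposition \ref{prop:fold} identifies $(H_*(X), \check\delta)$ with
$(\HM(Y), \gr^{(2)})$. The pages are independent of the system by Proposition
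\ref{prop:inv}. The only other choice was a tubular neighborhood of the framed
link, which is unique up to ambient isotopy.
\end{proof}

\section{The $U_\dagger$ map as a handle}
\label{sec:u}

We use the following case of the blow-up formula (compare \cite[\S39.3]{km}).
The map on $\HM(Y)$ induced by $([0,1] \times Y) \# \CPb$, summed over the
spin$^c$ structures which have $\langle c_1, E_0 \rangle = 3$ on the exceptional
sphere $E_0$, is $U_\dagger$. Indeed, stretch along the connected sum sphere as
in \cite[Proposition 5.2]{kmos}. By (Z), there is exactly one isolated solution
on the punctured $\CPb$ with $k = 1$, and its limit is $\fc_{-2}$. So the map is
homotopic to the count of solutions on the punctured cylinder with limit
$\fc_{-2}$, which is the standard chain-level model for $U_\dagger$
\cite[\S1]{lin}.

\begin{proposition}
\label{prop:tilde}
A framed link $L \subset Y$ determines a spectral sequence with
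$E^1 = \bigoplus_{I \in \{0,1\}^l} \HMt(Y_I)$ which converges to $\HMt(Y)$. It
has $E^{l+1} = E^\infty$, and is bigraded and invariant as in Theorem
\ref{thm:main}. The differential $d^1$ is a sum of edge maps, which the
projections $\HMt \to \HM$ intertwine with the maps $\HM(W_{IJ})$.
\end{proposition}

\begin{proof}
Choose a ball $B^3 \subset M$ and replace $\R \times B^3$ by its blow-up $V_0$.
This is the trace of one 2-handle, attached at height $1/2$ along a
$(-1)$-framed unknot, and we may assume that $E_0 \subset \{1/4 < h < 3/4\}$.
Add the corresponding coordinate $m_0 \in \{0,1\}$ in \eqref{eqn:graph}. In each
component of $\cD$ which raises $m_0$, count only the spin$^c$ structures with
$\langle c_1, E_0 \rangle = 3$. In a composite which raises $m_0$, exactly one
factor contains $E_0$. So by \eqref{eqn:spinc} we still have a differential, and
every identity used above survives this restriction.

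The reflections are the identity on $V_0$. Hence the proofs of Propositions
\ref{prop:inv} and \ref{prop:fold} apply as written, with $m_0$ included among
the coordinates of $Q$ and in the weight $w$. They give a graded
quasi-isomorphism from the total complex to the complex of the single edge over
$\mathbf 2$.

Now filter by $m_1 + \dots + m_l$ alone. The edge over $I$ is the cone of a map
which induces $U_\dagger$ on $\HM(Y_I)$. Over a field, chain maps which agree on
homology are homotopic, so this cone has homology $\HMt(Y_I)$. This identifies
both $E^1$ and the limit. The last assertion holds because projection to the
face $m_0 = 0$ is a filtered chain map onto $X$.
\end{proof}

\section{Branched double covers and Khovanov homology}
\label{sec:kh}

Fix a diagram $\mathcal D$ of $L \subset S^3$ with $l$ crossings, and let
$\mathcal D_I$ be its resolutions. We recall the topology from
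\cite[\S\S2, 6]{os}. Short arcs at the crossings lift to a framed link in
$-\Sigma(L)$ for which $Y_I = -\Sigma(\mathcal D_I)$. If $\mathcal D_I$ has
circles $x_0,\dots,x_k$, then $Y_I \cong \#^k(S^1 \times S^2)$. The group
$H_1(Y_I;\F)$ is the span of the formal sums $x_a + x_b$, where $x_a + x_b$ is
represented by the preimage of an arc from $x_a$ to $x_b$. An edge which merges
$x_a$ and $x_b$ is a 2-handle attached along a circle factor in this class. An
edge which splits a circle is such a cobordism turned upside down.

Let $\Lambda_I = \Lambda^* H_1(Y_I;\F)$. This is the subalgebra generated by the
sums $x_a + x_b$ in Khovanov's group $\F[x_0,\dots,x_k]/(x_0^2,\dots,x_k^2)$.
Khovanov's merge map sets $x_a = x_b$, and his split map is multiplication by
$x_a + x_b$ \cite{kh}. The $\Lambda_I$ form a subcomplex, which is the reduced
complex \cite{ors}. Indeed, if $x_0$ is the marked circle, then $\Lambda_I$ maps
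isomorphically to the quotient by $x_0$.

\begin{proof}[Proof of Theorem \ref{thm:kh}]
Apply Proposition \ref{prop:tilde} to the framed link above. The group
$\HM(Y_I)$ is supported in the torsion spin$^c$ structure, $U_\dagger$ is
surjective on it, and $\ker U_\dagger$ is a free $\Lambda_I$-module on a unique
homogeneous generator $\Theta_I$ \cite[\S35 and Proposition 36.1.3]{km}. So the
projection identifies $\HMt(Y_I)$ with $\ker U_\dagger = \Lambda_I \Theta_I$,
and each edge map $F$ is the restriction of $\HM(W_{IJ})$. This map is
homogeneous, since only one spin$^c$ structure on $W_{IJ}$ is torsion on both
ends. It also intertwines the actions of 1-cycles which are homologous in
$W_{IJ}$ \cite[Theorem 3.4.4]{km}.

For a merge, $F$ is therefore linear over the quotient map
$\Lambda_I \to \Lambda_J$. The 2-handle cancels a 1-handle, so by the
composition law $F$ has a right inverse. Thus $F\Theta_I$ is a homogeneous
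generator, and equals $\Theta_J$.

For a split, the class $x_a + x_b$ vanishes in $W_{IJ}$, so it annihilates the
image of $F$. The image therefore lies in $(x_a + x_b)\Lambda_J\Theta_J$, which
is free of rank one over $\Lambda_J/(x_a + x_b) = \Lambda_I$. The 2-handle is
cancelled by a 3-handle, so $F$ is injective, and by dimension it is an
isomorphism onto this module. Homogeneity gives $F\Theta_I = (x_a+x_b)\Theta_J$.

So $(E^1,d^1)$ is the reduced Khovanov complex of $\mathcal D$, and
$E^2 \cong \Kh(L)$.
\end{proof}

\end{document}
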